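\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\HZ}{\operatorname{HZ}}
\newcommand{\eps}{\epsilon}
\newcommand{\gf}{\varphi}
\newcommand{\ch}{\mathcal H}
\newcommand{\cp}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[A direct proof of the almost existence theorem]
{A direct proof of the almost existence theorem for closed
characteristics near a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Macarini and Schlenk, in a thickening $U$ of finite
Hofer--Zehnder capacity the hypersurfaces without closed characteristics
form a null set. We deduce this from the definition of the capacity by
writing down a test function. It shows that the levels without closed
orbits of period at most $T$ have measure at most $2c_{\HZ}(U)/T$.
\end{abstract}

\maketitle

\noindent
Let $(M,\omega)$ be a symplectic manifold, and let $S$ be a
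\emph{hypersurface}, that is, a closed connected orientable smooth
submanifold of codimension one in the interior of $M$. The embedded circles
in $S$ tangent to the kernel of $\omega|_S$ are its \emph{closed
characteristics}; they form a possibly empty set $\cp(S)$.
A \emph{thickening} of $S$ is a diffeomorphism
\[
\psi\colon S\times I\to U\subset M
\]
onto an open set, where $I$ is an open interval containing $0$ and
$\psi(\cdot,0)$ is the inclusion. Its \emph{levels} are the hypersurfaces
$S_\eps=\psi(S\times\{\eps\})$.

Write $\ch(U)$ for the set of smooth functions $H\ge 0$ on $U$ that vanish
on a nonempty open set and are equal to their maximum outside a compact
subset of $U$. Such a function is \emph{admissible} if no non-constant orbit
of its Hamiltonian flow $\gf_H^t$ closes up at a time $0<t\le 1$. The number
\[
c_{\HZ}(U)=\sup\{\max H\mid H\in\ch(U)\text{ is admissible}\}
\]
is the \emph{Hofer--Zehnder capacity} of $U$. We write $\mu$ for Lebesgue
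measure on $\RR$.

Hofer and Zehnder \cite[Sections 4.1 and 4.2]{HZ} found closed
characteristics on a dense set of levels when $c_{\HZ}(U)<\infty$. Extending
Struwe's result \cite{St} for $\RR^{2n}$, they found them on almost every
level when $S$ bounds a compact submanifold and $c_{\HZ}(M)<\infty$.
Macarini and Schlenk \cite{MS} obtained the stronger conclusion from the
weaker hypothesis.

\begin{theorem}[Macarini--Schlenk]\label{t:1}
If $\psi\colon S\times I\to U$ is a thickening with $c_{\HZ}(U)<\infty$,
then $\cp(S_\eps)\neq\emptyset$ for $\mu$-almost every $\eps\in I$.
\end{theorem}

The proofs known to us that finite capacity implies almost existence all use
Struwe's monotonicity method; see \cite{HZ,MS} and also \cite{Gi,GG,SW}. One
applies Lebesgue's differentiation theorem to the capacities of an increasing
family of domains. At a point of differentiability, one glues almost
maximizing admissible functions to steep functions on thin collars, and takes
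a limit of the resulting orbits. In a thickening the domains have two
boundary components, and the limit orbit may lie on either. This accounts for
half of the levels, and a density argument in \cite{MS} supplies the rest.

In the proof below, all of this is replaced by the test
function~\eqref{e:f}. Two ingredients are borrowed. Step~1 is the compactness
statement that serves in \cite{MS} to check measurability. It goes back to
\cite{HZ}, and the sets $B_T$ that it concerns also appear in \cite{Gi}.
Testing the capacity on a function that is constant on each level is the way
dense existence is proved in \cite[Section 4.1]{HZ}. There the function
varies on an interval of levels supposed to have no closed orbits at all. We
observe that a function of slope at most $T$ may vary on the whole open set
of levels with no closed orbits of period at most $T$. The height that it can
reach is then governed by the measure of this set, however short its
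components are.

\begin{proof}[Proof of Theorem \ref{t:1}]
Define $K\colon U\to I$ by $K(\psi(x,\eps))=\eps$. Its Hamiltonian vector
field $X_K$ has no zeros and spans the kernel of $\omega|_{S_\eps}$ on each
level. The levels are compact, so the flow $\gf_K^t$ exists for all times,
and its closed orbits trace out closed characteristics. For $T>0$ put
\[
B_T=\{\eps\in I\mid \gf_K^t(p)\neq p
\text{ whenever } p\in S_\eps \text{ and } 0<|t|\le T\}.
\]
Every $B_T$ contains $\{\eps\in I\mid\cp(S_\eps)=\emptyset\}$. The theorem
therefore follows by letting $T\to\infty$ in the estimate
\begin{equation}\label{e:main}
\mu(B_T)\le \frac{2\,c_{\HZ}(U)}{T},
\end{equation}
which we now prove.

\medskip\noindent
\textbf{Step 1.} \emph{$B_T$ is open.}

\smallskip\noindent
Suppose that $\eps_j\to\eps\in I$ and that $\gf_K^{t_j}(p_j)=p_j$, where
$p_j\in S_{\eps_j}$ and $0<|t_j|\le T$. As $S$ is compact, along a
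subsequence we have $p_j\to p\in S_\eps$ and $t_j\to t\in[-T,T]$, so that
$\gf_K^t(p)=p$. If $t$ were zero, then in a chart around $p$ we would get
$0=(\gf_K^{t_j}(p_j)-p_j)/t_j\to X_K(p)\neq0$. Hence $t\neq 0$ and
$\eps\notin B_T$.

\medskip\noindent
\textbf{Step 2.} \emph{If $0<2m<\mu(B_T)$, then $Tm\le c_{\HZ}(U)$.}

\smallskip\noindent
Choose $s\in I$ such that the open sets $B_T^-=B_T\cap(-\infty,s)$ and
$B_T^+=B_T\cap(s,\infty)$ both have measure greater than $m$. Take smooth
functions $g_\pm\colon\RR\to[0,1]$ with compact support in $B_T^\pm$ and with
integral $m$. (Start from a cut-off function equal to $1$ on a compact subset
of measure greater than $m$, and scale it down.) Set
\begin{equation}\label{e:f}
H=f\circ K,\qquad\text{where}\quad
f(\eps)=T\int_s^\eps\bigl(g_+(u)-g_-(u)\bigr)\,du .
\end{equation}
The function $f$ vanishes near $s$ and rises monotonically to $Tm$ on either
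side. It equals $Tm$ outside any compact interval in $I$ containing the
supports of $g_\pm$. Thus $H\in\ch(U)$ and $\max H=Tm$.

Since $X_H=f'(K)X_K$, we have
\begin{equation}\label{e:flow}
\gf_H^t(p)=\gf_K^{\,tf'(\eps)}(p)\qquad\text{for }p\in S_\eps .
\end{equation}
If $f'(\eps)=0$, this orbit is constant. If $f'(\eps)\neq0$, then
$\eps\in B_T$, and for $0<t\le1$ we have $0<|tf'(\eps)|\le T$, whence
$\gf_H^t(p)\neq p$. So $H$ is admissible, and $Tm\le c_{\HZ}(U)$.

\smallskip
Taking the supremum over $m$ gives \eqref{e:main}.
\end{proof}

The same test function yields the version of the theorem with prescribed
homotopy classes. Let $\Gamma$ be any subset of $\pi_1(S)=\pi_1(U)$, and call
a loop in $U$ a \emph{$\Gamma$-loop} if it is freely homotopic to a
representative of an element of $\Gamma$. A function $H\in\ch(U)$ is
\emph{$\Gamma$-admissible} if no non-constant orbit segment $[0,t]\to U$ of
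its flow with $0<t\le1$ is a $\Gamma$-loop. Let $c_{\HZ}^\Gamma(U)$ be the
supremum of $\max H$ over these functions. Let $\cp^\Gamma(S_\eps)$ consist
of the closed characteristics on $S_\eps$ that give a $\Gamma$-loop when
traversed one or more times, in one of the two directions.\footnote{Iterates
are not mentioned explicitly in \cite{MS}, but with this capacity they have
to be counted. For a bounded round annulus $U\subset\RR^2$ and
$\Gamma=2\mathbb Z$, the function $H/2$ is admissible whenever $H$ is
$\Gamma$-admissible. So $c_{\HZ}^\Gamma(U)\le2c_{\HZ}(U)<\infty$, although
each level, traversed once, has class $\pm1\notin\Gamma$.}

\begin{theorem}[Macarini--Schlenk]\label{t:2}
If $\psi\colon S\times I\to U$ is a thickening with
$c_{\HZ}^\Gamma(U)<\infty$, then $\cp^\Gamma(S_\eps)\neq\emptyset$ for
$\mu$-almost every $\eps\in I$.
\end{theorem}

\begin{proof}
Let $B_T^\Gamma$ be the set of $\eps\in I$ for which none of the paths
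\[
\gamma_{p,t}\colon[0,1]\to U,\quad u\mapsto\gf_K^{ut}(p),
\qquad p\in S_\eps,\quad 0<|t|\le T,
\]
is a $\Gamma$-loop. It contains every $\eps$ with
$\cp^\Gamma(S_\eps)=\emptyset$. In Step~1 the loops $\gamma_{p_j,t_j}$
converge uniformly to $\gamma_{p,t}$, and so are freely homotopic to it for
large $j$. Hence $B_T^\Gamma$ is open.

For $0<2m<\mu(B_T^\Gamma)$, define $H$ as in Step~2 with $B_T^\Gamma$ in
place of $B_T$. By \eqref{e:flow}, a non-constant orbit segment of $H$ of
duration $0<t\le1$ becomes, after rescaling time, a path
$\gamma_{p,tf'(\eps)}$ with $p\in S_\eps$, $\eps\in B_T^\Gamma$ and
$0<|tf'(\eps)|\le T$. It is therefore not a $\Gamma$-loop. So $H$ is
$\Gamma$-admissible and $Tm\le c_{\HZ}^\Gamma(U)$. We conclude that
$\mu(B_T^\Gamma)\le 2c_{\HZ}^\Gamma(U)/T$, and let $T\to\infty$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Gi}
V.~Ginzburg.
The Weinstein conjecture and the theorems of nearby and almost existence.
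\emph{The breadth of symplectic and Poisson geometry}, 139--172,
Progr. Math. \textbf{232}, Birkh\"auser, Boston, 2005.
arXiv:math/0310330.

\bibitem{GG}
V.~Ginzburg and B.~G\"urel.
Relative Hofer--Zehnder capacity and periodic orbits in twisted cotangent
bundles.
\emph{Duke Math. J.} \textbf{123} (2004), 1--47.
arXiv:math/0301073.

\bibitem{HZ}
H.~Hofer and E.~Zehnder.
\emph{Symplectic Invariants and Hamiltonian Dynamics}.
Birkh\"auser, Basel, 1994.

\bibitem{MS}
L.~Macarini and F.~Schlenk.
A refinement of the Hofer--Zehnder theorem on the existence of closed
characteristics near a hypersurface.
\emph{Bull. London Math. Soc.} \textbf{37} (2005), 297--300.
Our references are to the preprint, arXiv:math/0305148.

\bibitem{SW}
P.~Salom\~ao and J.~Weber.
An almost existence theorem for non-contractible periodic orbits in cotangent
bundles.
\emph{S\~ao Paulo J. Math. Sci.} \textbf{6} (2012), 385--394.
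arXiv:1302.7282.

\bibitem{St}
M.~Struwe.
Existence of periodic solutions of Hamiltonian systems on almost every energy
surface.
\emph{Bol. Soc. Brasil. Mat.} \textbf{20} (1990), 49--58.

\end{thebibliography}

\end{document}
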